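\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\SS}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Tunnels and extensions under spectral Ricci bounds]{Tunnels and conformal extensions under spectral Ricci lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
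Antonelli and Xu showed that, for $\gamma>\frac{n-1}{n-2}$, a tunnel can be attached to an $n$-manifold with $\lambda_1(-\gamma\Delta+\Ric)\geq\lambda$ at an arbitrarily small cost in $\lambda$. We find all parameters for which this is true: the additional ones are exactly $n\geq4$, $\lambda\leq0$, $\gamma\geq\frac4{n-1}$. When $\gamma>\frac{n-1}{n-2}$, and $n\geq5$ or $\lambda<0$, a conformal extension theorem removes the cost and allows any compact manifold in place of the tunnel. For such $\gamma$ and $n\geq5$, the metrics with $\lambda_1>\lambda$ on a closed manifold form a contractible space. For $n=3,4$ and $\lambda\geq0$, the extension theorem holds if $\gamma\geq\frac4{n-2}$, but fails for $\gamma$ close to $\frac{n-1}{n-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with $n\geq3$, not necessarily connected, and let $\Ric(x)$ be the lowest eigenvalue of its Ricci tensor at $x$. Given $\gamma>0$ and an open set $U\subset M$, the bottom of the spectrum of $-\gamma\Delta+\Ric$ on $U$ is
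\[
\lambda_1(U,g):=\inf\Big\{\int_U\gamma|\D\varphi|^2+\Ric\cdot\varphi^2:\ \varphi\in C_c^1(U),\ \int_U\varphi^2=1\Big\}.
\]
By \cite{FCS}, $\lambda_1(U,g)\geq\lambda$ if and only if $-\gamma\Delta u+\Ric\cdot u\geq\lambda u$ has a positive solution $u\in C^2(U)$.

For $\gamma\leq\frac{n-1}{n-2}$ such a bound is restrictive. On a closed connected manifold, $\lambda_1\geq0$ implies $b_1(M)\leq n$ by Bour--Carron \cite{BC}, and $\lambda_1\geq n-1$ implies $|M|\leq|\SS^n|$ by Antonelli--Xu \cite{AX24}. For $\gamma>\frac{n-1}{n-2}$ and every $\lambda$, Antonelli and Xu \cite[Theorem 1]{AX25} proved the following tunnel property.

\begin{enumerate}[label=(T)]
\item Let $(M^n,g)$ be complete with $\lambda_1(M,g)\geq\lambda$, let $x_1\neq x_2$ be points of $M$, and let $\eps>0$. Then the manifold $M'$ obtained by replacing two small balls around $x_1,x_2$ with $\SS^{n-1}\times[0,1]$ has a complete metric $g'$, equal to $g$ on $M\setminus(B(x_1,\eps)\cup B(x_2,\eps))$, with $\lambda_1(M',g')\geq\lambda-\eps$.
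\end{enumerate}

The volume bound shows that their range is optimal for $\lambda>0$. Our first result gives the exact range for every $\lambda$.

\begin{theorem}\label{thm:range}
Let $n\geq3$, $\gamma>0$ and $\lambda\in\RR$. Property \textup{(T)} holds if and only if
\[
\gamma>\frac{n-1}{n-2},\qquad\text{or}\qquad n\geq4,\ \ \lambda\leq0\ \text{ and }\ \gamma\geq\frac4{n-1}.
\]
\end{theorem}

The number $\frac4{n-1}$ is also the threshold in the spectral splitting theorem \cite{APX,CMMR}.

Next we strengthen the conclusion of (T). Set $\gamma_n:=\frac{n-1}{n-2}$ for $n\geq5$. The constants $\gamma_3\in(2,4)$ and $\gamma_4\in(\frac32,2)$ will be fixed in Section \ref{sec:model}. We consider the two regimes
\[
\text{(I)}\quad\gamma>\gamma_n,\ \ \lambda\in\RR;\qquad\qquad\text{(II)}\quad\gamma>\frac{n-1}{n-2},\ \ \lambda<0.
\]

\begin{theorem}\label{thm:ext}
Assume \textup{(I)} or \textup{(II)}. Let $(M^n,g)$ be any Riemannian manifold, and let $K\subset U\subset M$ with $K$ closed and $U$ open (both may be empty). If $\lambda_1(U,g)\geq\lambda$, then there is a smooth function $\sigma\geq0$, vanishing on $K$, such that $\lambda_1(M,e^{2\sigma}g)\geq\lambda$.
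\end{theorem}

\begin{corollary}\label{cor:surgery}
Assume \textup{(I)} or \textup{(II)}. Let $(M^n,g)$ be complete with $\lambda_1(M,g)\geq\lambda$, let $D\subset M$ be a compact smooth domain, and let $\Omega\supset D$ be open. Form $M'$ by replacing $D$ with any compact manifold having the same boundary. Then $M'$ has a complete metric $g'$ with $g'=g$ on $M\setminus\Omega$ and $\lambda_1(M',g')\geq\lambda$.
\end{corollary}

To see this, extend $g|_{M\setminus D}$ arbitrarily to $M'$ and apply Theorem \ref{thm:ext} with $K=M\setminus\Omega$ and $U=M\setminus D$. Completeness is preserved because $\sigma\geq0$.

Thus the loss of $\eps$ in (T) is unnecessary in these regimes, and surgeries of every codimension are allowed. In \cite{AX25} it is asked whether $\lambda_1>\lambda$ survives surgery of codimension at least $q$ when $2<q\leq n-1$ and $\gamma>\frac{q-1}{q-2}$. All these cases lie in (I), so the answer is yes. The construction also works in families.

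\begin{theorem}\label{thm:contr}
Assume \textup{(I)}, and let $M^n$ be closed and connected. The space of metrics with $\lambda_1(M,g)>\lambda$ is contractible in the $C^\infty$ topology, and so is its intersection with each conformal class.
\end{theorem}

The closest earlier result is due to Antonelli--Frenck--Hanke \cite{AFH}, who proved by a different method that the metrics with $-\gamma\Delta+\mathrm{Scal}>0$ form a contractible space for $\gamma>\frac{4(n-1)}{n-2}$.

For $n\geq5$ and $\lambda\geq0$, the range (I) is optimal by the Betti number bound. One would like to take $\gamma_n=\frac{n-1}{n-2}$ in low dimensions too. Since $\mathrm{Scal}\geq n\Ric$, the condition $\lambda_1>0$ makes the conformal Laplacian positive when $\gamma\leq\frac{4(n-1)}{n(n-2)}$. This rules out $\gamma_3=2$, but not $\gamma_4=\frac32$. Our last result shows that $\gamma_4=\frac32$ is impossible as well.

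\begin{theorem}\label{thm:gap}
For each $n\geq3$ there is $\eps_n>0$ with the following property. Let $\gamma\leq\frac{4(n-1)}{n(n-2)}+\eps_n$, and let $g=w^{-2}\mathrm dx^2$ on $\TT^n=\RR^n/\mathbb Z^n$, with $w>0$ smooth. If $\lambda_1(\TT^n,g)\geq0$, then $w$ is constant.
\end{theorem}

Apply this with $K\subset U$ small balls on which $w$ is not constant. It follows that, for each $\lambda\geq0$, \emph{the conclusion of Theorem \ref{thm:ext} holds for all $\gamma>\frac{n-1}{n-2}$ if and only if $n\geq5$.}

Let us outline the proofs. As in \cite{AX25}, we attach a tunnel by using a supersolution with poles at $x_1,x_2$. Our tunnel is long, and its warping function $f$ is essentially $ce^{\delta r^2/2}$. On it we use the weight $f^{-(n-1)/2}$, which also occurs in examples related to the splitting theorem (see \cite{SWZ}). The obstruction in Theorem \ref{thm:range} comes from the weighted geodesics of \cite{SY,HW,ALS}.

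For Theorems \ref{thm:ext} and \ref{thm:contr}, the main point is to find a conformally flat ball, Euclidean near its boundary, on which $-\gamma\Delta+\Ric$ is positive under Neumann conditions. Many small copies of this ball act like a large positive potential. Spreading a local model along a covering is the strategy of Lohkamp \cite{Loh} for negative Ricci curvature, and the effect of many small obstacles is classical \cite{RT}. Theorem \ref{thm:gap} follows from an $L^1$ estimate for the trace-free Hessian.

\begin{remark}
We do not determine the best values of $\gamma_3$ and $\gamma_4$, which lie in $(\frac83,4)$ and $(\frac32,2)$ respectively. Theorem \ref{thm:gap} concerns one conformal class, so it does not decide whether Corollary \ref{cor:surgery} holds for $n=4$, $\lambda\geq0$ and all $\gamma>\frac32$. The range (II) is optimal for $n=3$ by Theorem \ref{thm:range}; we make no such claim for $n\geq4$.
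\end{remark}

\section{Proof of Theorem \ref{thm:range}}

\subsection{Notation and preliminaries}
Throughout the paper
\[
m:=n-1,\qquad k:=n-2,\qquad L:=-\gamma\Delta+\Ric,
\]
and $g_0$ is the Euclidean metric. For a smooth domain $\Omega$ with outer unit normal $\nu$, put
\[
Q^{g,\lambda}_\Omega(\varphi):=\int_\Omega\gamma|\D\varphi|^2+(\Ric-\lambda)\varphi^2 .
\]
Test functions have compact support in $\overline\Omega$, and need not vanish on $\p\Omega$. For $u>0$, integration by parts gives
\begin{equation}\label{eq:ground}
Q^{g,\lambda}_\Omega(\varphi)=\int_\Omega\gamma u^2\Big|\D\frac\varphi u\Big|^2+\Big(\frac{Lu}u-\lambda\Big)\varphi^2+\gamma\int_{\p\Omega}\varphi^2\,\p_\nu\log u .
\end{equation}
This only requires $g$ and $u$ to be of class $C^{1,1}$.

Fix a cutoff $\chi$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Given finitely many distinct points $x_i$ and a small $s>0$, write $d_i=d(x_i,\cdot)$ and $M_s=M\setminus\bigcup B(x_i,s)$. Let $g_s$ equal $g+\chi(d_i/s)(g_0-g)$ in normal coordinates at $x_i$, and $g$ elsewhere.

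\begin{lemma}\label{lem:ext}
Suppose $\lambda_1(M,g)\geq\lambda$, $\eps>0$ and $0<\mu<\gamma k$. For all small $s$ and for $h\in\{g,g_s\}$,
\[
Q^{h,\lambda-\eps}_{M_s}(\varphi)\geq\frac\mu s\int_{\p M_s}\varphi^2 .
\]
If $M$ is closed and connected, the required smallness of $s$ is uniform over compact families of such metrics $g$.
\end{lemma}

\begin{proof}
Take $u>0$ with $Lu\geq\lambda u$. Fix $\alpha\in(\mu/\gamma,k)$ and a small $\rho>0$, and set $v=\sum\chi(d_i/\rho)d_i^{-\alpha}$. Since $\Delta d_i=m/d_i+O(d_i)$, near $x_i$ we have
\[
(L-\lambda+\eps)v=\gamma\alpha(k-\alpha)d_i^{-\alpha-2}+O(d_i^{-\alpha}).
\]
Away from the $x_i$, the left side is bounded and compactly supported. Hence for a fixed small $\delta>0$, the function $\hat u=u+\delta v$ satisfies $(L-\lambda+\eps)\hat u\geq0$ off the poles, and $(L-\lambda+\eps)\hat u\geq c\,d_i^{-\alpha-2}$ near $x_i$.

We have $|\p^j(g_s-g)|\leq Cs^{2-j}$ for $j\leq2$. So replacing $g$ by $g_s$ changes $L\hat u$ by $O(s^{-\alpha})$ on $\{s\leq d_i\leq3s\}$, and $\hat u$ remains a supersolution on $M_s$. On $\p M_s$ we have $\p_\nu\log\hat u=(\alpha+o(1))/s$, and \eqref{eq:ground} gives the claim.

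For the last assertion, take $u$ to be the normalized first eigenfunction. It is uniformly controlled by the Harnack and Schauder estimates.
\end{proof}

\subsection{Construction of the tunnel}
The case $\gamma>m/k$ is \cite[Theorem 1]{AX25}. Assume therefore that $n\geq4$, $\lambda\leq0$ and $\gamma\geq4/m$. Then $\gamma k>2$, so we can fix $s<\eps/3$ for which Lemma \ref{lem:ext} holds with $\mu=2$ and $h=g_s$.

Put $\delta=\eps/(m-2)$ and $R=3/(\delta s)$. Let $0\leq\eta\leq1$ be an even cutoff which equals $1$ for $|r|\leq R$ and $0$ for $|r|\geq R+s/3$. Solve
\[
\kappa'=\eta\,\delta-(1-\eta)\kappa^2,\qquad\kappa(0)=0 .
\]
The solution is odd, is positive for $r>0$, and satisfies $-\kappa^2\leq\kappa'\leq\delta$. Moreover $1/\kappa(R)=s/3$ and $(1/\kappa)'\leq1$, with equality for $r\geq R+s/3$. Hence $\kappa(T)=1/s$ for some $T>R+s/3$. Define
\[
f(r):=s\exp\int_T^r\kappa .
\]
This function is even and convex, and $f=s+|r|-T$ near $\pm T$. In particular $|f'|\leq1$. The metric $\mathrm dr^2+f^2g_{\SS^m}$ on $W=[-T,T]\times\SS^m$ therefore glues smoothly to $(M_s,g_s)$. Call the resulting complete manifold $(M',g')$.

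The Ricci eigenvalues on $W$ are $-mf''/f$ and $-f''/f+k(1-f'^2)/f^2$. Thus $\Ric=-m(\kappa'+\kappa^2)$. For $u=f^{-m/2}$ we have $\Delta u/u=-\frac m2\kappa'-\frac{m^2}4\kappa^2$, and so
\[
-\frac4m\frac{\Delta u}u+\Ric=-(m-2)\kappa'\geq-\eps\geq\lambda-\eps,\qquad\frac4m\,\p_\nu\log u\big|_{\p W}=-\frac2s .
\]
Apply \eqref{eq:ground} with $4/m$ in place of $\gamma$. Since $Q$ increases with $\gamma$, we obtain $Q_W^{g',\lambda-\eps}(\varphi)\geq-\frac2s\int_{\p W}\varphi^2$. Adding the inequality of Lemma \ref{lem:ext} gives $\lambda_1(M',g')\geq\lambda-\eps$.

\subsection{Failure in the remaining cases}
If $\lambda>0$ and $\gamma\leq m/k$, take two round spheres with $\Ric=\lambda$ and one point on each. For small $\eps$, property (T) would contradict the volume bound of \cite{AX24}.

It remains to treat $\lambda\leq0$ when
\begin{equation}\label{eq:remaining}
\gamma<4/m,\qquad\text{or}\qquad m=\gamma=2 .
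\end{equation}
Let $N$ be a closed connected manifold of constant curvature $\lambda/m$. Let $M=N\sqcup N$, with $x_1,x_2$ in different copies, and suppose that (T) provides $(M',g')$ for each small $\eps$. Let $\lambda_\eps\geq\lambda-\eps$ be its first eigenvalue, with eigenfunction $u>0$. Since points have zero capacity, $\lambda_\eps\leq\lambda+o(1)$.

On each copy of $N\setminus B(x_i,\eps)$ we have $-\gamma\Delta u=(\lambda_\eps-\lambda)u$. After normalization at a point of that copy, $u$ subconverges in $C^1_{\rm loc}$ to a positive harmonic function on $N\setminus\{x_i\}$. Such a function extends superharmonically to $N$, so it is constant. Hence $\D\log u\to0$ locally uniformly.

Fix a small $\rho>0$, and let $D\subset M'$ be the domain containing the tunnel and bounded by the two spheres $\p B(x_i,\rho)$. Its outward mean curvature satisfies $H\geq m/\rho$. For small $\eps$, therefore,
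\[
H_u:=H+\gamma\,\p_\nu\log u\geq1/\rho\qquad\text{on }\p D .
\]
Let $c:[0,\ell]\to D$ be a unit speed curve minimizing $\int u^\gamma$ among curves that join the two boundary components, and set $\psi=\gamma\log u\circ c$. The second variation, summed over a parallel normal frame, gives for every $\zeta\in C^1([0,\ell])$
\[
\sum_{t\in\{0,\ell\}}e^\psi H\zeta^2\leq\int_0^\ell e^\psi\Big[m\zeta'^2-\Big(\frac{Lu}u+\psi''+\frac{\psi'^2}\gamma\Big)\zeta^2\Big]\mathrm dt ;
\]
see \cite[Section 2.2]{ALS}. Choosing $\zeta=e^{-t-\psi/2}$ and integrating the term $\psi''$ by parts, we find
\[
\frac1\rho\leq H_u(c(0))+e^{-2\ell}H_u(c(\ell))\leq\int_0^\ell e^{-2t}\Big[m-\lambda_\eps+(m-2)\psi'-\Big(\frac1\gamma-\frac m4\Big)\psi'^2\Big]\mathrm dt .
\]
Under \eqref{eq:remaining}, the bracket is at most a constant $C(n,\gamma,\lambda)$. This is a contradiction for small $\rho$, and Theorem \ref{thm:range} is proved. \qed

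\section{Proofs of Theorems \ref{thm:ext} and \ref{thm:contr}}

\subsection{Reduction to a local model}
Let $B\subset\RR^n$ be the unit ball, and fix $p>n$. We call a metric $h$ on $\overline B$ \emph{$\tau$-positive} if the form
\[
Q_B^{h,0}(\varphi)-\tau\int_{\p B}\varphi^2
\]
is coercive on $H^1(B)$. The map $h\mapsto\Ric_h$ is continuous from $W^{2,p}$ to $L^p$. Hence, by the Sobolev and trace inequalities, coercivity of $Q_B^{h,\lambda}-\tau\int_{\p B}\varphi^2$ is an open condition on $(h,\gamma,\lambda)\in W^{2,p}\times\RR^2$.

\begin{prop}\label{prop:model}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \textup{(I)}. There are $\mu\in(0,\gamma k)$ and a piecewise linear path $(\sigma_\theta)_{\theta\in[0,1]}$ of radial functions in $C_c^\infty(B)$, with $\sigma_0=0$ and $\sigma_1\geq0$, such that every $e^{2\sigma_\theta}g_0$ is $(-\mu)$-positive and $e^{2\sigma_1}g_0$ is $1$-positive.
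\item Assume \textup{(I)} or \textup{(II)}, and let $x\in(M,g)$. For all $s$ small enough, locally uniformly in $x$, there is $0\leq\sigma\in C_c^\infty(B(x,s))$ such that $g'=e^{2\sigma}g$ satisfies
\begin{equation}\label{eq:seed}
Q^{g',\lambda}_{B(x,s)}(\varphi)\geq\frac1s\int_{\p B(x,s)}\varphi^2\qquad\text{for all }\varphi .
\end{equation}
In case \textup{(I)} one can take $\sigma=\sigma_1(d(x,\cdot)/s)$, and the smallness of $s$ is uniform over compact families of metrics.
\end{enumerate}
\end{prop}

Here and below, balls are taken with respect to $g$. We postpone the proof to Section \ref{sec:model}. The next lemma turns \eqref{eq:seed} into a global bound.

\begin{lemma}\label{lem:cover}
For $N\geq2$ and $N'\geq1$ there is $\eta=\eta(n,\gamma,N,N')>0$ such that the following holds. Let $0<u\in C^2(M)$ and $F=(\lambda-Lu/u)_+$. Let $B_i=B(x_i,s_i)$ be a locally finite family of balls such that:
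\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the balls $2B_i$ are disjoint, the balls $NB_i$ cover $\supp F$, and no point lies in more than $N'$ of the $NB_i$;
\item on $NB_i$ normal coordinates are defined and $\frac12g_0\leq g\leq2g_0$;
\item on $NB_i$ we have $\sup u\leq2\inf u$, $s_i^2F\leq\eta$ and $\gamma s_i|\D\log u|\leq\frac12$.
\end{enumerate}
If $g'=g$ outside $\bigcup B_i$ and \eqref{eq:seed} holds on each $B_i$, then $\lambda_1(M,g')\geq\lambda$.
\end{lemma}

\begin{proof}
Let $M_0=M\setminus\bigcup B_i$ and $\varphi\in C_c^1(M)$, and put $v=\varphi/u$ on $M_0$. By \eqref{eq:ground}, \eqref{eq:seed} and (c),
\[
Q_M^{g',\lambda}(\varphi)\geq E-\int_{M_0}Fu^2v^2,\qquad E:=\gamma\int_{M_0}u^2|\D v|^2+\sum_i\frac1{2s_i}\int_{\p B_i}u^2v^2 .
\]
By the Poincar\'e inequality on an annulus and the Sobolev extension theorem, $v$ has an $H^1$ extension across each $B_i$ which satisfies, in the metric $g$,
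\[
\int_{B_i}|\D v|^2+s_i^{-2}v^2\leq C\Big(\int_{2B_i\setminus B_i}|\D v|^2+s_i^{-1}\int_{\p B_i}v^2\Big).
\]
The Poincar\'e inequality on $NB_i$ gives
\[
s_i^{-2}\int_{NB_i}v^2\leq C\Big(\int_{NB_i}|\D v|^2+s_i^{-2}\int_{B_i}v^2\Big).
\]
Multiply these inequalities by $u(x_i)^2$ and sum over $i$. By (a) and (c) we get $\int Fu^2v^2\leq C\eta E$, with $C=C(n,\gamma,N,N')$. Take $\eta=1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We may assume that $M$ is connected. Interpolating between a positive supersolution on $U$ and the constant $1$, we get $0<u\in C^2(M)$ with $Lu\geq\lambda u$ near $K$. Then $S=\supp(\lambda-Lu/u)_+$ is disjoint from $K$.

Choose a positive $\frac1{100}$-Lipschitz function $s$ on $M$. It can be taken below any prescribed positive continuous function $s_0$, for example $s(x)=\inf_y\{s_0(y)+d(x,y)/100\}$. We require that, for $x\in S$, the ball $B(x,20s(x))$ is relatively compact in $M\setminus K$ and satisfies (b).

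Take a maximal disjoint family of balls $B(x_i,2s_i)$ with $x_i\in S$ and $s_i=s(x_i)$. By maximality and the Lipschitz bound, the balls $B(x_i,5s_i)$ cover $S$. Those which meet a given $B(y,s(y))$ have $s_i/s(y)\in[0.9,1.1]$, so by comparing volumes there are at most $N'(n)$ of them.

If $s_0$ is small enough, then (c) holds with $N=5$, and Proposition \ref{prop:model}(ii) applies to each $B(x_i,s_i)$. Let $\sigma$ be the sum of the resulting functions, and apply Lemma \ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Let $\mathcal R$ be either of the spaces in the statement. It is an open subset of a Fr\'echet space, and it is nonempty by Theorem \ref{thm:ext}. A weakly contractible metrizable manifold is contractible \cite[Theorem 15]{Pal}. So it suffices to contract a given map $\p\mathbb D^j\to\mathcal R$, $\xi\mapsto g_\xi$.

Let $\lambda'=\min_\xi\lambda_1(M,g_\xi)>\lambda$. By convexity, we can extend the family to $\mathbb D^j$ within all metrics, or within the conformal class. All $g_\xi$ are $C_0$-bi-Lipschitz to one metric $g_*$. For small $s$, let $\{x_i\}$ be a maximal $4C_0s$-separated set for $g_*$, and define
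\[
G(\xi,\rho,\theta):=\exp\Big(2\sum_i\sigma_\theta\big(d_{g_\xi}(x_i,\cdot)/\rho\big)\Big)\,g_\xi,\qquad0<\rho\leq s .
\]
This family is continuous in $C^\infty$, and $G(\xi,\rho,0)=g_\xi$. If $s$ is small, Lemma \ref{lem:cover} gives $\lambda_1\geq\lambda'$ for the following metrics:
\begin{itemize}[nosep]
\item $G(\xi,s,1)$ for all $\xi\in\mathbb D^j$, using $u=1$ and $N=4C_0^2$;
\item $G(\xi,\rho,1)$ for all $\xi\in\p\mathbb D^j$ and all $\rho\leq s$, using $N=2$ and the first eigenfunction $u$ of $g_\xi$, for which $F=0$.
\end{itemize}
Fix this $s$ and the points $x_i$, and let $\lambda<\lambda''<\lambda'$. By Proposition \ref{prop:model}(i), scaling and openness, for small $\rho$ we have
\[
Q^{G(\xi,\rho,\theta),\lambda''}_{B(x_i,\rho)}(\varphi)\geq-\frac\mu\rho\int_{\p B(x_i,\rho)}\varphi^2\qquad\text{for all }\xi,\theta,i .
\]
Together with Lemma \ref{lem:ext}, this shows that $G(\xi,\rho,\theta)\in\mathcal R$ for all $\xi\in\p\mathbb D^j$ and all $\theta$, once $\rho$ is small enough.

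Now increase $\theta$ from $0$ to $1$, and then increase $\rho$ to $s$. This is a homotopy in $\mathcal R$ from the given map to $G(\cdot,s,1)$, which extends over $\mathbb D^j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}\label{sec:model}
We encode a radial metric and a radial function by a plane curve. Let $(a,b):(-\infty,T]\to\RR^2$ be Lipschitz and equal to $(1,0)$ for $t\leq0$, with $a\leq1$ and $a(T)=1$. On $B$ put
\begin{equation}\label{eq:encode}
t=T+\log|x|,\qquad\sigma=\int_t^T(1-a),\qquad\log u=\int_0^tb,\qquad r=e^\sigma|x| .
\end{equation}
Then $\sigma$ and $u$ are $C^{1,1}$ and constant near the origin, and $0\leq\sigma\in W_0^{2,p}(B)$. We have $e^{2\sigma}g_0=r^2(\mathrm dt^2+g_{\SS^m})$ and $(\log r)'=a$. The Ricci eigenvalues are $-ma'/r^2$ and $(-a'+k(1-a^2))/r^2$, while $r^2\Delta u/u=b'+b^2+kab$. In terms of
\[
X:=ma+\gamma b,\qquad Y:=a+\gamma b=X-ka,
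\]
this gives
\begin{equation}\label{eq:Lambda}
r^2\frac{Lu}u=\Lambda:=-\gamma b(b+ka)+\min\big\{-X',\,-Y'+k(1-a^2)\big\}.
\end{equation}
By \eqref{eq:ground},
\begin{equation}\label{eq:crit}
\Lambda\geq0\ \text{ a.e.}\quad\Longrightarrow\quad e^{2\sigma}g_0\text{ is $\tau$-positive for all }\tau<\gamma b(T)=X(T)-m .
\end{equation}
A straight segment on which both $X$ and $Y$ strictly decrease has $\Lambda\geq1$ if it is run at a high enough constant speed. We call such a piece a \emph{drop}.

\medskip
\noindent\textbf{Step 1: the model.} Suppose that $\gamma k>m$ and $\gamma k\geq4$. Fix $\ell>0$ with $\gamma k\ell<2$ and $(2k+1)\ell\leq1$, and then a small $\delta>0$. For $R\geq\ell$ we run through four stages, starting at $t=0$.

(1) Drop from $(1,0)$ to $(-\ell,k\ell/2)$. This is possible because $a$ and $Y$ decrease, and hence so does $X$.

(2) Follow $(a,b)=(-A,kA/2)$, with $A'=\delta$, from $A=\ell$ to $A=R$. Here $-\gamma b(b+ka)=\gamma k^2A^2/4\geq kA^2$, so
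\[
\Lambda\geq\min\{kA^2,k\}-C\delta\geq k\ell^2-C\delta\geq0 .
\]

(3) Follow $(a,b)=(-A,zA)$, with $A'=-A^2$ and $z'=\delta A$, until $z$ has increased from $k/2$ to $k$. This happens in finite time, when $A=Re^{-k/(2\delta)}$. By \eqref{eq:Lambda},
\[
\Lambda\geq A^2\big(\gamma z(m-z)-m-\gamma\delta\big).
\]
The concave function $\gamma z(m-z)$ equals $\gamma k(k+2)/4\geq k+2>m$ at $z=k/2$, and $\gamma k>m$ at $z=k$. Thus $\Lambda\geq0$ for small $\delta$. At the end of this stage,
\[
X=X_R:=(\gamma k-m)Re^{-k/(2\delta)}>0 .
\]

(4) Drop to the point with $a=1$ and $X=X_R/2$. Here $X$ decreases and $a$ increases, so $Y$ decreases.

Choose $R_0\geq\ell$ with $X_{R_0}/2>m+1$, and fix $\mu\in(m,\gamma k)$. By \eqref{eq:crit}, the metric is $1$-positive for $R=R_0$, and $(-\mu)$-positive for every $R\in[\ell,R_0]$. We give stage (4) the same short duration for all these $R$. Then $\sigma$ depends continuously on $R$ in $W_0^{2,p}(B)$.

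\medskip
\noindent\textbf{Step 2: deformation to the flat metric.} For $R=\ell$, the function $a$ decreases linearly from $1$ to $-\ell$, and then increases back to $1$. Replace it by $a_c=\max\{a,c\}$, where $c\in[-\ell,1]$. This gives a continuous path in $W_0^{2,p}(B)$ that ends at $\sigma=0$. To check positivity along it, we make a new choice of $b$. Let $t_c\geq0$ be the first time at which $a=c$.

On $[0,t_c]$ take $b=(1-a)/(2\gamma)$. Then $Y=(1+a)/2$ and $X=ka+(1+a)/2\geq0$ both decrease. So $\Lambda\geq0$, provided that stage (1) was chosen fast enough.

On $(t_c,T]$ take $b=-ma_c/\gamma$. Then $X=0$, the function $Y=-ka_c$ is nonincreasing, $|a_c|\leq1$, and $-\gamma b(b+ka_c)=m(k-m/\gamma)a_c^2\geq0$. Again $\Lambda\geq0$.

At $t_c$ the function $b$ jumps downward, if at all, because $X$ does. When \eqref{eq:ground} is applied on the two sides of this sphere, the interface term is therefore nonnegative. Hence \eqref{eq:crit} still applies, and all these metrics are $(-\mu)$-positive.

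Radial functions in $C_c^\infty(B)$ are dense among the radial functions in $W_0^{2,p}(B)$. Nonnegative ones have nonnegative approximations, obtained by dilation and mollification. By openness, we can replace our path by a piecewise linear path as in (i).

For $n\geq5$, the inequality $\gamma k>m$ implies $\gamma k\geq4$, so (i) is proved. For $n=3,4$, carry out the construction with $\gamma=4/k>m/k$. By openness and compactness of the path, it also works for some $\gamma_n\in(\mu/k,4/k)$, and hence for all $\gamma\geq\gamma_n$. This defines $\gamma_3$ and $\gamma_4$, and completes (i).

In normal coordinates, $(B(x,s),s^{-2}g)$ converges smoothly to $(B,g_0)$ as $s\to0$, and $s^2\lambda\to0$. So (ii) in case (I) follows from (i) by openness and scaling.

\medskip
\noindent\textbf{Step 3: case (II).} Since $\gamma k>m$, there is $\vartheta\in(0,1)$ with $(\gamma k-1)\vartheta>k$. On $(0,t_1]$ let $(a,b)=(-A,kA)$ with $A=1/(\vartheta t)$. Then $X=(\gamma k-m)A$ and
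\[
\Lambda\geq A^2\min\big\{(\gamma k-m)\vartheta,\ (\gamma k-1)\vartheta-k\big\}.
\]
Fix $t_1$ so small that $X(t_1)>m+2$, and continue with a drop to the point with $a=1$ and $X=m+2$, reached at time $T$. Along this fixed curve, $\Lambda\geq c(1+|a|+|b|)$ with $c>0$.

For $0<\eps<t_1$, keep the curve on $[\eps,T]$, set it equal to $(1,0)$ for $t\leq0$, and interpolate linearly on $[0,\eps]$. Define $\sigma$ and $u$ on $B(x,s)$ by \eqref{eq:encode}, now with $d=d(x,\cdot)$, $t=T+\log(d/s)$ and $r=e^\sigma d$. We have $\D^2d=(g-\D d\otimes\D d)/d+O(d)$. The conformal change formulas therefore give, for the metric $g'=e^{2\sigma}g$,
\[
r^2\frac{Lu}u\geq\Lambda-Cd^2(1+|a|+|b|),
\]
where $C$ is independent of $s$ and $\eps$, and locally uniform in $x$. Fix any small $s$ with $Cs^2\leq c$. Then $Lu\geq0$ where $t\geq\eps$.

Where $t\leq\eps$ we have $e^\sigma\geq(t_1/\eps)^{1/\vartheta}$. On $[0,\eps]$ we also have $|\Lambda|+|a|+|b|\leq C\eps^{-2}$ and $d\geq se^{-T}$, while $\Lambda=0$ for $t<0$. Hence
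\[
Lu/u\geq-Cs^{-2}\eps^{2/\vartheta-2}\qquad\text{where }t\leq\eps .
\]
Since $\vartheta<1$ and $\lambda<0$, we get $Lu\geq\lambda u$ on the whole ball for small $\eps$. On the boundary, $\gamma\,\p_\nu\log u=2/s$. By \eqref{eq:ground}, the difference of the two sides of \eqref{eq:seed} is a coercive form. It remains coercive when $\sigma$ is approximated in $W^{2,p}$ by a nonnegative function in $C_c^\infty(B(x,s))$. \qed

\section{An estimate for the trace-free Hessian}

In this section we prove Theorem \ref{thm:gap}. Derivatives and integrals are Euclidean, and $D^\circ w$ is the trace-free part of $\D^2w$.

\begin{prop}\label{prop:hess}
For $n\geq3$ and every smooth $w>0$ on $\TT^n$,
\[
I:=\int_{\TT^n}\frac{|\D w|^2}{w^2}\leq C(n)\int_{\TT^n}\frac{|D^\circ w|}w .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The Ricci tensor of $g$ is $k\D^2w/w+(\Delta w/w-m|\D w|^2/w^2)g_0$. The lowest eigenvalue of $\D^2w$ is at most $\Delta w/n-c|D^\circ w|$, and $\int\Delta w/w=I$. Hence
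\[
0\leq Q_{\TT^n}^{g,0}(w^{k/2})\leq\frac{k^2}4\Big(\gamma-\frac{4m}{nk}\Big)I-ck\int_{\TT^n}\frac{|D^\circ w|}w .
\]
If $\eps_n$ is small, Proposition \ref{prop:hess} forces $I=0$.
\end{proof}

We reduce the proposition to an estimate on planes.

\begin{lemma}\label{lem:plane}
Let $w>0$ and $h$ be smooth $\mathbb Z^2$-periodic functions on $\RR^2$. Put $O=\{|h|/2\leq|\D w|\leq2|h|\}$, and define the measures
\[
\fm=\mathbf 1_O\frac{|\D w|^2}{w^2}\,\mathrm dx,\qquad\fe=\frac{|D^\circ w|+|\D h|}w\,\mathrm dx .
\]
Then $\fm([0,1]^2)\leq C\fe([0,1]^2)$, with a universal constant $C$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:hess}]
Choose a smooth $\omega\geq0$ on $\SS^{n-1}$, with mean value $1$ and compact support in $\{|\xi_3|/2<|(\xi_1,\xi_2)|<2|\xi_3|\}$. Solve $\Delta_{\SS^{n-1}}P=n(\omega-1)$. Writing $\hat\xi=\xi/|\xi|$, set
\[
F(\xi)=(1-\omega(\hat\xi))\,\xi+|\xi|\,\D_{\SS^{n-1}}P(\hat\xi).
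\]
This vector field is Lipschitz and divergence-free. Hence $|\operatorname{div}(F(\D w))|\leq C|D^\circ w|$ almost everywhere. Integrating $\operatorname{div}(F(\D w)/w)$ over $\TT^n$ gives
\[
I\leq\int\omega\Big(\frac{\D w}{|\D w|}\Big)\frac{|\D w|^2}{w^2}+C\int\frac{|D^\circ w|}w .
\]
On the support of $\omega$ we have $|\xi|\leq C|(\xi_1,\xi_2)|$. So the first integral is estimated by Lemma \ref{lem:plane}, applied on each $(x_1,x_2)$-plane with $h=\p_3w$. The density of $\fe$ involves only $w_{11}-w_{22}$, $w_{12}$, $w_{13}$ and $w_{23}$, and these are bounded by $C|D^\circ w|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plane}]
Both measures are invariant under the rescaling $(w,h)\mapsto(w(\rho\,\cdot),\rho h(\rho\,\cdot))$. All constants below are universal.

\medskip
\noindent\textbf{Step 1: approximation by quadratics.} Let $A\Subset A^*$ be concentric discs or annuli of fixed proportions. We claim that there are $q=a|x|^2+b\cdot x+c$ and $\bar h\in\RR$ with
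\begin{equation}\label{eq:approx}
\|w-q\|_{L^\infty(A^*)}+\|\D(w-q)\|_{L^2(A)}+\|h-\bar h\|_{L^2(A)}\leq C\,\fe(A^*)\sup_{A^*}w .
\end{equation}
The bound for $h$ is the Sobolev--Poincar\'e inequality. The bounds for $w$ are of a known type \cite{Sm,DG}, and we recall the argument at unit scale.

On a domain that is star-shaped with respect to a disc, Sobolev's representation writes $w$ as a quadratic polynomial plus an integral of $\D^3w$. The $j$-th derivatives of its kernel are $O(|x-y|^{1-j})$. Each third derivative of $w$ is a linear combination of first derivatives of $D^\circ w$. One integration by parts thus bounds the remainder in $L^\infty\cap W^{1,1}$ by $C\|D^\circ w\|_{L^1}$. Testing against a bump function gives the same bound for the trace-free Hessian of the polynomial, so that part may be discarded. An annulus is a finite union of overlapping domains of this kind.

For compactly supported $v$, integrating $v_{12}$ along the two coordinate directions gives $\int|v_1v_2|\leq\|v_{12}\|_{L^1}^2$. Together with its rotation by $\pi/4$, this yields $\|\D v\|_{L^2}\leq C\|D^\circ v\|_{L^1}$. Applying this to a cutoff of $w-q$ proves \eqref{eq:approx}.

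\medskip
\noindent\textbf{Step 2: chains of annuli.} Put
\[
A_j(z)=\{2^j\leq|x-z|\leq2^{j+2}\},\qquad A_j^*(z)=\{2^{j-1}<|x-z|<2^{j+3}\}.
\]
We claim that there is $\eta_0>0$ with the following property. If $J$ is a finite interval of integers and $e_j:=\fe(A_j^*(z))\leq\eta_0$ for all $j\in J$, then there is $J'\subset J$ such that
\begin{equation}\label{eq:chain}
\#J'+\sum_{j\in J\setminus J'}\fm(A_j(z))\leq C\Big(1+\sum_{j\in J}e_j\Big).
\end{equation}

Take $z=0$. Let $q_j=a_j|x|^2+b_j\cdot x+c_j$ and $h_j$ be given by \eqref{eq:approx}, and consider
\[
V_j=\big(|c_j|,\,2^j|b_j|,\,4^j|a_j|\big),\qquad\widetilde V_j=\big(|c_j|,\,2^j(|b_j|+|h_j|),\,4^j|a_j|\big).
\]
Write $|V|=V^0+V^1+V^2$ and $S=\operatorname{diag}(1,2,4)$. For small $\eta_0$ we have $\sup_{A_j^*}w\leq C|V_j|$. Comparing two consecutive approximations on $A_j\cap A_{j+1}$ then gives
\[
\|V_{j+1}-SV_j\|\leq C(e_j+e_{j+1})|V_j|,
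\]
and likewise for $\widetilde V_j$. Set
\[
\Phi(V)=\frac{V^1+2V^2}{|V|}\in[0,2],\qquad\beta(V)=1-\frac{\max_iV^i}{|V|}.
\]
For $|V|=1$,
\[
\Phi(SV)-\Phi(V)=\frac1{|SV|}\sum_{i<l}(l-i)(2^l-2^i)V^iV^l\geq\frac{\beta(V)}{12}.
\]
Summing over $j$, we see that $\beta_j:=\beta(V_j)+\beta(\widetilde V_j)$ satisfies $\sum\beta_j\leq C(1+\sum e_j)$.

Let $J'=\{j:\beta_j>\beta_*\}$, where $\beta_*$ is a small constant. For $j\notin J'$, one entry of $V_j$ dominates the others. It cannot be the middle one, since then $w$ would change sign on $A_j$. In the other two cases $w\geq|V_j|/C$ on $A_j$.

If the first entry dominates, then \eqref{eq:approx} gives $\fm(A_j)\leq C(\beta_j+e_j)^2$.

If the last entry dominates, then $|\D q_j|$ is comparable to $2^j|a_j|$ on $A_j$. Since $\widetilde V_j$ also has a dominant entry, either $|h_j|\leq|\D q_j|/4$ on $A_j$, or $|h_j|\geq4|\D q_j|$ on $A_j$. In both cases
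\[
|\D w|\leq C\big(|\D(w-q_j)|+|h-h_j|\big)\qquad\text{on }O\cap A_j,
\]
so $\fm(A_j)\leq Ce_j^2$. This proves \eqref{eq:chain}.

\medskip
\noindent\textbf{Step 3: discs.} We claim that for a small $\eta_1\in(0,\eta_0)$,
\begin{equation}\label{eq:disc}
\fe(B(y,20\rho))\leq\eta_1\quad\Longrightarrow\quad\fm(B(y,\rho))\leq C .
\end{equation}
Let $z$ minimize $w$ on $D=\overline B(y,\rho)$, and let $2^j\leq2\rho$. If $\eta_1$ is small, then
\[
\sup_{B(z,2^{j+3})}w\leq Cw(x)\qquad\text{for }x\in A_j(z)\cap D .
\]
Otherwise we could rescale, use \eqref{eq:approx} on $B(z,2^{j+3})$ together with $w(z)\leq w(x)$, and pass to a limit. This would produce a nonzero polynomial $a|x|^2+b\cdot x+c$ which is nonnegative on a disc and has two distinct interior zeros, and no such polynomial exists.

It now follows from \eqref{eq:approx} that $\fm(A_j(z)\cap D)\leq C$. We use this bound for $j\in J'$ and \eqref{eq:chain} for the other indices. Letting $J$ exhaust $\{j:2^j\leq2\rho\}$ gives \eqref{eq:disc}.

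\medskip
\noindent\textbf{Step 4: covering.} Fix a small constant $\eta_2\in(0,\eta_1)$ and a large $R$. Call a closed disc in $B(0,100R)$ \emph{heavy} if its $\fe$-measure is at least $\eta_2$. Select disjoint heavy discs successively, each with radius at most twice the infimum of the radii still available. The process stops after at most $\fe(B(0,100R))/\eta_2$ steps, and every heavy disc meets a selected disc of at most twice its radius. Placing a bounded number of grid points around each selected disc, we obtain a set $Z\ni0$ that meets every heavy disc, with
\[
\#Z\leq C\big(1+\fe(B(0,100R))\big).
\]

Choose maximal $2^{j-3}$-separated subsets $Z_j\subset Z$ with $Z_{j+1}\subset Z_j$. Consider the pairs $(z,j)$ with $z\in Z_j$, $|z|\leq5R$ and $2^j\leq R$. The sets
\[
A_j(z)\cap\{d(\cdot,Z)\geq2^j\}
\]
cover $B(0,R)\setminus Z$, as one sees by choosing $j$ with $2^j\leq d(x,Z)<2^{j+1}$. By \eqref{eq:disc}, each of them has $\fm$-measure at most $C$.

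Call $(z,j)$ \emph{crowded} if $2^{j-2}\leq|y-z|\leq2^{j+4}$ for some $y\in Z$. In that case $Z_j$ contains a point $y'\neq z$ with $|y'-z|<2^{j+5}$, so one of $z,y'$ is not in $Z_{j+8}$. Hence there are at most $C\,\#(Z_j\setminus Z_{j+8})$ crowded pairs at level $j$, and at most $C\,\#Z$ in total.

If $(z,j)$ is not crowded, then $2^{j-2}\leq d(\cdot,Z)\leq2^{j+3}$ on $A_j^*(z)$. These annuli therefore have bounded overlap, and each has $\fe$-measure at most $C\eta_2\leq\eta_0$. For each $z$, the indices $j$ that are not crowded form intervals, and there are at most $C\,\#Z$ such intervals altogether. Apply \eqref{eq:chain} to each of them, exhausting the infinite ones by finite ones. We conclude that
\[
\fm(B(0,R))\leq C\big(1+\fe(B(0,100R))\big).
\]
Divide by $R^2$ and let $R\to\infty$. The lemma follows by periodicity.
\end{proof}

\end{document}
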